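\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\renewcommand\epsilon{\varepsilon}
\renewcommand\phi{\varphi}
\renewcommand\P{\mathbb P}
\newcommand\F{\mathbb F}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\G{\mathcal G}
\newcommand\PtP{\P^1\times\P^1}
\DeclareMathOperator\Nef{Nef}
\DeclareMathOperator\Vol{Vol}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\Null{Null}
\DeclareMathOperator\Supp{Supp}
\DeclareMathOperator\tr{tr}

\begin{document}

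\title{Maximal volumes of nef cones and Zariski chambers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bauer and Schmitz proved that the nef cone of a smooth projective surface has finite volume exactly when the anticanonical class is big. We determine how large a finite volume can be. Our first result is an explicit bound in terms of the Picard number $\rho$ alone. Our second result finds, for every sufficiently large $\rho$, all surfaces of maximal volume. They are conic bundles with one singular fibre whose multiplicities are the Fibonacci numbers. The maximum is $\phi^{\rho^2/4}\rho^{-\rho/2}\exp(O(\rho))$, where $\phi$ is the golden ratio, and it is also the largest finite volume of a Zariski chamber.
\end{abstract}

\section*{Introduction}

This note is concerned with the size of nef cones of surfaces. We use the notion of volume that Peyre \cite{Pe} introduced in connection with Manin's conjecture, and that Bauer and Schmitz \cite{BS} extended to the Zariski chambers of \cite{BKS}. Our aim is to find the largest finite value of this volume for a given Picard number, together with the surfaces on which it is attained.

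Let $X$ be a smooth projective surface with Picard number $\rho$, and let $dx$ be the Lebesgue measure on $N^1_\R(X)$ for which $N^1(X)$ has covolume~1. The \emph{volume} of a convex cone $\mathcal C\subset N^1_\R(X)$ is
$$
\Vol(\mathcal C)=\int_{\{x\in\overline{\mathcal C}\,:\,-K_X\cdot x\le1\}}dx .
$$
For del Pezzo surfaces $\Vol(\Nef(X))$ was computed by Derenthal \cite{D}. Derenthal, Joyce and Teitler \cite{DJT} treated all surfaces with $-K_X$ big and nef; see \cite{DEJ} for non-closed ground fields. The values that occur for these complex surfaces are at most $1/3$. For arbitrary surfaces, \cite[Theorem~1]{BS} says that the nef cone volume is finite if and only if $-K_X$ is big, and gives a recursion over the $(-1)$-curves. To evaluate the recursion one has to know the negative curves on $X$ and on its blow-downs, and we are not aware of any earlier bound valid for all surfaces. Our first result turns the finiteness criterion into such a bound. We write $\phi=(1+\sqrt5)/2$.

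\begin{introtheorem}\label{intro1}
For a smooth projective surface $X$ with Picard number $\rho$ the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\Vol(\Nef(X))$ is finite;
\item[\rm(ii)] $-K_X$ is big;
\item[\rm(iii)] $\Vol(\Nef(X))<\phi^{\rho^2/2}$.
\end{itemize}
\end{introtheorem}

An exponent quadratic in $\rho$ is really needed, as the following surfaces show. Let $f$ be the fibre class of a ruling of $\PtP$. Choose a smooth curve $B\in|-K-f|$ and a fibre $E_0$ transversal to $B$. Blow up $n\ge1$ points of $B$ that lie in distinct fibres other than $E_0$. Next blow up a point of $B\cap E_0$, with exceptional curve $E_1$. Finally, for $i=2,\dots,k$, blow up the point $E_{i-1}\cap E_{i-2}$, with exceptional curve $E_i$. (Strict transforms keep their names.) We call the result a \emph{Fibonacci surface of type $(n,k)$}, because $E_0,\dots,E_k$ have multiplicities $F_1,\dots,F_{k+1}$ in their fibre, where $F_1=F_2=1$, $F_3=2,\dots$ are the Fibonacci numbers. Its Picard number is $n+k+2$, and its nef cone volume is finite and depends only on the type. For type $(40,40)$ the volume exceeds $10^{250}$. Our main result says that these surfaces are the extremal ones.

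\begin{introtheorem}\label{intro2}
Let $\rho$ be sufficiently large, and let $n$ be the largest integer such that $n\phi^{\rho-2n}>\sqrt5$. Among all smooth projective surfaces with Picard number $\rho$ and finite nef cone volume, the volume is maximal precisely on the Fibonacci surfaces of type $(n,\rho-2-n)$. The maximum $\mathcal V(\rho)$ satisfies
$$
\mathcal V(\rho)=\bigl(1+O(\theta^\rho)\bigr)\,\kappa\,\frac{n!}{\rho!}\,F_{\rho-1-n}^{\,n},
\qquad
\kappa=\frac12\prod_{i\ge1}\frac1{1-\phi^{-i}}\approx4.139,
$$
for some $\theta<1$. In particular
$$
\log\mathcal V(\rho)=\frac{\log\phi}4\,\rho^2-\frac12\,\rho\log\rho+O(\rho).
$$
\end{introtheorem}

No assumption is made on rationality or on the singularities of the anticanonical model. For large $\rho$ the number $\mathcal V(\rho)$ is also the largest finite volume of a Zariski chamber (Corollary~\ref{chambers}). Some lower bound on $\rho$ is necessary in Theorem~\ref{intro2}, since its conclusion fails for $\rho=9$ (Remark~\ref{nine}). We do not compute the threshold, and we do not determine the maximum below it.

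Section~\ref{s:prelim} collects estimates for coefficients and multiplicities, and Section~\ref{s:fib} treats the Fibonacci surfaces. The proof of Theorem~\ref{intro2} then has two parts. In Section~\ref{s:integral} we solve the extremal problem for surfaces carrying what we call an integral ruling; these include all irrational surfaces with $-K_X$ big. In Section~\ref{s:rational} we bound the volume of the divisor $-K_X$ from below on all other surfaces (Proposition~\ref{gap}), and deduce that their nef cones are too small. This section builds on the work of Sakai \cite{Sa} and of Testa, V\'arilly-Alvarado and Velasco \cite{TVV}. When the anticanonical model is log terminal we use Shokurov's non-vanishing theorem \cite{Sh}. Lower bounds for anticanonical volumes of a different kind, in terms of log discrepancies, were obtained by Bie \cite{Bie}.

The ground field is $\mathbb C$. Surfaces are smooth and projective unless stated otherwise. The constants implied by $O(\cdot)$, $\ll$ and $\gg$ are absolute.

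\section{Anticanonical divisors and singular fibres}\label{s:prelim}

It is convenient to work with
$$
\Theta(X):=\rho!\,\Vol(\Nef(X))=\int_{\Nef(X)}\exp(K_X\cdot x)\,dx .
$$
We write $h_n$ for the complete homogeneous symmetric polynomial of degree $n$, so that
\begin{equation}\label{eq:h}
\int_{\R^r_{\ge0}}\Bigl(\sum\mu_jy_j\Bigr)^n\exp\Bigl(-\sum y_j\Bigr)\,dy=n!\,h_n(\mu_1,\dots,\mu_r).
\end{equation}

By an \emph{anticanonical $\R$-divisor} we mean an effective $\R$-divisor $\Delta\equiv-K_X$. If an irreducible curve $C$ with $C^2=-e$ has coefficient $a$ in $\Delta$, then adjunction gives
\begin{equation}\label{eq:adj}
(\Delta-aC)\cdot C=2-2p_a(C)-(1-a)e .
\end{equation}
In particular $a\ge1-2/e$ if $e>0$.

\begin{lemma}\label{product}
Let $\Delta=\sum a_CC$ be an anticanonical $\R$-divisor. Let $\G$ be a negative definite set of $k$ smooth rational curves of self-intersection at most $-2$, with normal crossings, whose dual graph is a forest. Assume that each connected component of the union of the $(-2)$-curves of $\G$ meets a further curve of coefficient at least $1/3$. Call $G\in\G$ \emph{regular} if $G^2\le-3$ and $G$ meets exactly two other members of $\G$, and let $\iota$ be the number of irregular members. Then
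$$
\prod_{G\in\G}a_G\ge9^{-k}\qquad\text{and}\qquad\prod_{G\in\G}a_G\ge c_0^{-\iota}
$$
for an absolute constant $c_0>1$.
\end{lemma}

\begin{proof}
Curves with $G^2\le-3$ have $a_G\ge1/3$. Consider a connected component of the union of the $(-2)$-curves, with $l$ curves and Cartan matrix $Q$ of type $A$, $D$ or $E$. As $\Delta$ has degree zero on these curves, their coefficient vector is $Q^{-1}w$, where $w\ge0$ and $w_p\ge1/3$ for some $p$. In types $D$ and $E$ all entries of $Q^{-1}$ are at least $1/2$. In type $A_l$ the entries are positive, and the product of those in column $p$ is
$$
\frac{p!\,(l-p)!\,(l+1-p)^p\,p^{l-p}}{(l+1)^l}\ge\frac{l!}{(l+1)^l}\ge3^{-l}.
$$
So the product of the $l$ coefficients is at least $9^{-l}$. This proves the first inequality. It also shows that the product over the irregular curves is at least $9^{-\iota}$.

For a regular curve $G$ with neighbours $G',G''$ in $\G$, equation \eqref{eq:adj} gives
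$$
-G^2\,(1-a_G)\le(1-a_{G'})+(1-a_{G''}).
$$
By induction, $1-a_G\le(2/3)^d$ if $G$ has distance at least $d$ from all irregular curves in the dual graph. The regular curves form at most $\iota$ chains, and each chain contributes at least $\prod_{d\ge1}(1-(2/3)^d)^2>0$ to the product.
\end{proof}

A \emph{ruling} is a morphism from $X$ onto a smooth curve with general fibre $\P^1$. We denote its fibre class by $f$, and the multiplicity of a fibre component $D$ by $\mu_D$. A basis of the unimodular lattice $N^1(X)$ consists of a section, the class $f$, and the components of the singular fibres, omitting one component of multiplicity one from each. Suppose that we omit instead a component of multiplicity $m_\Gamma$ from each singular fibre $\Gamma$, and put $M=\prod m_\Gamma$. Then $f$ and the remaining $\rho-2$ components $D$ span a sublattice of index $M$ in $f^\perp$. Hence, for any class $B$ with $B\cdot f=2$,
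\begin{equation}\label{eq:measure}
dx=\frac1{2M}\,dt\,ds\prod_Ddy_D,\qquad t=x\cdot B,\quad s=x\cdot f,\quad y_D=x\cdot D .
\end{equation}

Starting from a smooth fibre $E_0$, blow up a chain of points $p_1,\dots,p_l$, where $p_i\in E_{i-1}$ and $E_i$ is the exceptional curve of $p_i$. Call a step $i\ge2$ a \emph{defect} if $p_i$ lies on only one component of the fibre, or if $i\ge4$ and $p_i\notin E_{i-2}$. If there is no defect then, after possibly interchanging $E_0$ and $E_1$, we have $p_i=E_{i-1}\cap E_{i-2}$ for all $i\ge2$. We then speak of a \emph{Fibonacci fibre}. The next lemma is a stable form of the classical Fibonacci bound for the Euclidean algorithm.

\begin{lemma}\label{mult}
Put $\gamma=(15/16)^{1/3}$.
\begin{itemize}
\item[\rm(a)] If the chain $p_1,\dots,p_l$ has $\delta$ defects, then $\mu_{E_l}\le\gamma^\delta F_{l+1}$.
\item[\rm(b)] If a fibre $\Gamma$ has $k_\Gamma$ components of self-intersection at most $-2$, then every component of $\Gamma$ has multiplicity at most $F_{k_\Gamma+1}\le\phi^{k_\Gamma}$.
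\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $\mu_i=\mu_{E_i}$. Then $\mu_0=\mu_1=1$, and $\mu_i$ equals $\mu_{i-1}$ or $\mu_{i-1}+\mu_j$ with $j\le i-2$. So the sequence is non-decreasing, $\mu_i\le\mu_{i-1}+\mu_{i-2}$, and $\mu_i\le F_{i+1}$.

Suppose that $i$ is a defect and that $\mu_j\le\lambda F_{j+1}$ for all $j\ge i-3$. If $i\le3$, then $\mu_i=\mu_{i-1}\le\frac23\lambda F_{i+1}$. If $i\ge4$, then $\mu_i\le\lambda(F_i+F_{i-2})\le\frac78\lambda F_{i+1}$. In both cases $\mu_j\le\frac{15}{16}\lambda F_{j+1}$ for $j=i,i+1$, hence for all $j\ge i$. Apply this successively to $\lceil\delta/3\rceil$ defects at mutual distance at least three.

(b) Let $D$ be a component, and contract $(-1)$-curves other than $D$ in the fibre as long as possible. Either the fibre becomes smooth, or $D$ becomes its only $(-1)$-curve. In the second case the fibre comes from a single chain of blow-ups, with $D=E_l$ and $l\le k_\Gamma$.
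\end{proof}

\section{Fibonacci surfaces}\label{s:fib}

Let $X$ be a Fibonacci surface of type $(n,k)$ with $n,k\ge1$. Let $Z_1,\dots,Z_n$ be the exceptional curves of the first $n$ blow-ups, and let $\Gamma=\sum F_{j+1}E_j$ be the Fibonacci fibre. Then
$$
-K_X\sim B+E_0+\dots+E_k ,
$$
so $X$ carries an anticanonical cycle in the sense of \cite{Lo}. Since $B+\epsilon f$ is big for every $\epsilon>0$, so is $-K_X$. We put $H_{n,k}=h_n(F_1,\dots,F_{k+1})$.

\begin{proposition}\label{fibvol}
The number $\Theta_{n,k}=\Theta(X)$ depends only on $(n,k)$, and
$$
\tfrac12\,(n!-12^n)\,H_{n,k}\le\Theta_{n,k}\le\tfrac12\,n!\,H_{n,k}.
$$
\end{proposition}

\begin{proof}
Use the coordinates $t=x\cdot B$, $y_j=x\cdot E_j$ and $z_i=x\cdot Z_i$. Then
$$
s=x\cdot f=\sum F_{j+1}y_j,\qquad -K_X\cdot x=t+\sum y_j,
$$
and $dx=\frac12\,dt\,dy\,dz$ by \eqref{eq:measure}. The classes that are non-negative on $B$ and on all vertical curves form the cone
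$$
\mathcal C=\{t\ge0,\ y_j\ge0,\ 0\le z_i\le s\}.
$$
By \eqref{eq:h} the integral of $\exp(K_X\cdot x)$ over $\mathcal C$ is $\frac12n!H_{n,k}$. This is the upper bound.

A horizontal curve $G\ne B$ meets some $E_j$. Hence it satisfies
\begin{equation}\label{eq:G}
G\cdot f\ge1,\qquad K_X\cdot G\le-1,\qquad G^2\ge-1 .
\end{equation}
Conversely, every integral class with these properties is effective by Riemann--Roch. So $\Nef(X)$ is cut out of $\mathcal C$ by the classes \eqref{eq:G}, and it depends only on $(n,k)$.

We claim that every $x\in\mathcal C$ with $x^2\ge s^2>0$ is nef. For $G$ as in \eqref{eq:G} put $\hat x=x/s$ and $\hat G=G/(G\cdot f)$. Then $\hat x-\hat G\in f^\perp$ has non-positive square, so $2\,\hat x\cdot\hat G\ge\hat x^2+\hat G^2\ge0$, as claimed.

To compute $x^2$, let $\mathcal E_j$ be the total transform of the exceptional curve $E_j$, and put $m_j=x\cdot\mathcal E_j$. Since $\Gamma-F_{j+1}\mathcal E_j$ is effective, $0\le m_j\le s/F_{j+1}$ on $\mathcal C$. The push-forward $\bar x$ of $x$ to $\PtP$ has degree $t+\sum z_i+m_1$ on the image of $B$, so $\bar x^2=s\,(t+\sum z_i+m_1)-s^2$. Therefore, on $\mathcal C$,
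\begin{align*}
x^2&=st+\sum_iz_i(s-z_i)+m_1(s-m_1)-s^2-\sum_{j\ge2}m_j^2\\
&\ge\sum_iz_i(s-z_i)-2s^2 .
\end{align*}
Fix $t$ and $y$ with $s>0$, and write $z_i=s\zeta_i$ with $\zeta\in[0,1]^n$. If $x$ is not nef, then $\sum\zeta_i(1-\zeta_i)<3$, and so $\sum\min(\zeta_i,1-\zeta_i)<6$. The set of such $\zeta$ has measure at most $2^n\cdot6^n/n!$. This gives the lower bound.
\end{proof}

We now find the best type for a given Picard number. Put
$$
L(\rho)=\max\{\Theta_{n,k}:n+k=\rho-2\},
$$
and let $n(\rho)$ be the largest integer $n$ with $n\phi^{\rho-2n}>\sqrt5$. For large $\rho$ we have $0\le n(\rho)-\rho/2\ll\log\rho$.

\begin{proposition}\label{best}
There is $\theta<1$ such that the following hold for large $\rho$.
\begin{itemize}
\item[\rm(a)] If $n+k=\rho-2$ and $n,k\ge\rho/4$, then $\Theta_{n,k}=(1+O(\theta^\rho))\,\kappa\,n!\,F_{k+1}^n$. In particular $\Theta_{n,k}\ge n!\,F_{k+1}^n$.
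\item[\rm(b)] If $n,k\ge0$ satisfy $n+k\le\rho$ and $\log L(\rho)\le nk\log\phi+O(\rho\log\rho)$, then $n,k\ge\rho/3$.
\item[\rm(c)] The maximum $L(\rho)$ is attained only for $n=n(\rho)$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) For $1\le i\le k$ put $x_i=F_{k+1-i}/F_{k+1}$. Then $x_i\le2/3$ and $x_i=\phi^{-i}+O(\phi^{-k})$. We have
$$
\frac{H_{n,k}}{F_{k+1}^n}=\sum_{j\le n}h_j(x_1,\dots,x_k)=\prod_i\frac1{1-x_i}-\sum_{j>n}h_j(x_1,\dots,x_k).
$$
The product is $2\kappa+O(k\phi^{-k})$. The last sum is at most $(4/5)^n\prod(1-\frac54x_i)^{-1}\ll(4/5)^n$. Now apply Proposition~\ref{fibvol}.

(b) By (a) we have $\log L(\rho)\ge\frac14\rho^2\log\phi-O(\rho)$, whereas $nk\le\frac29\rho^2$ if $\min(n,k)<\rho/3$.

(c) Since $H_{n,k}\le2^\rho\phi^{nk}$, part (b) shows that a maximizing type has $n,k\ge\rho/3$. In this range $\Theta_{n,k}$ agrees, up to a relative error exponentially small in $\rho$, with
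$$
T_n=\kappa\,n!\,\bigl(\phi^{\rho-1-n}/\sqrt5\bigr)^n .
$$
The quotient $T_n/T_{n-1}=n\phi^{\rho-2n}/\sqrt5$ is strictly decreasing in $n$, so $T_n$ is maximal at $n(\rho)$. It remains to see that the error term cannot move the maximum. For $n\ge\rho/2$ consider the algebraic integer $\xi=n-\sqrt5\,\phi^{2n-\rho}$. It is non-zero because $\sqrt5\,\phi^{2n-\rho}$ has norm $\pm5$, and its conjugate has absolute value at most $n+\sqrt5$. Hence
$$
\Bigl|1-\frac{T_{n-1}}{T_n}\Bigr|=\frac{|\xi|}n\ge\frac1{n(n+\sqrt5)}.
$$
For $n=n(\rho)$ and $n=n(\rho)+1$ this gap exceeds the error.
\end{proof}

\begin{remark}\label{nine}
For $\rho=9$ the upper bounds of Proposition~\ref{fibvol} are as follows.
\begin{center}
\begin{tabular}{c|cccccc}\hline
$(n,k)$&$(1,6)$&$(2,5)$&$(3,4)$&$(4,3)$&$(5,2)$&$(6,1)$\\\hline
$n!\,H_{n,k}/2$&$33/2$&$252$&$1746$&$5076$&$7200$&$2520$\\\hline
\end{tabular}
\end{center}
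A del Pezzo surface of degree one has nef cone volume $1/9$ by \cite{D}, that is, $\Theta=40320$. So no Fibonacci surface is extremal for $\rho=9$.
\end{remark}

\section{Surfaces with an integral ruling}\label{s:integral}

We call a ruling of $X$ \emph{integral} if
\begin{equation}\label{eq:integral}
-K_X\equiv B+V+\tau f,
\end{equation}
where $B$ is an effective divisor with integer coefficients and horizontal components, $V$ is an effective vertical $\R$-divisor, and $\tau>0$. Since $B\cdot f=2$, the divisor $B$ is an irreducible bisection or a sum of two sections, which may coincide.

We first show that this covers the irrational case. For geometrically ruled surfaces with big anticanonical class see also \cite{OO}.

\begin{proposition}\label{irrational}
If $X$ is irrational and $-K_X$ is big, then $X$ has an integral ruling.
\end{proposition}

\begin{proof}
The surface $X$ is ruled over a curve of genus $g\ge1$. Choose $\epsilon>0$ and an effective $\Q$-divisor $\Delta\equiv-K_X-\epsilon f$. On a relatively minimal model, $-K$ is big and $K^2=8-8g\le0$. So this model contains a negative curve, which is a section by \cite[V.2.20, V.2.21]{Ha}. Let $C\subset X$ be its strict transform, and put $e=-C^2>0$. Let $\sigma:X\to X_0$ be the relatively minimal model obtained by contracting all fibre components disjoint from $C$, and put $R=K_X-\sigma^*K_{X_0}$. Write
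$$
\sigma_*\Delta=bC+B'+W,
$$
where $W$ is vertical, $W\equiv wf$, and $B'$ is horizontal and does not contain $C$. Intersecting with $C$ gives
$$
0\le w<(b-1)e+2-2g .
$$
Hence $b>1$. As $B'\cdot f=2-b\ge0$, we also obtain $w<(b-1)(e+2-2g)$.

The multiplicity of $B'$ at any point of $X_0$ is at most $B'\cdot f=2-b$, and so is the multiplicity of its strict transform at any infinitely near point. Thus the exceptional part of $\sigma^*B'$ is at most $(2-b)R$. Since $\Delta=\sigma^*\sigma_*\Delta-R$ is effective, it follows that $\sigma^*W\ge(b-1)R$. Therefore
$$
-K_X\equiv2C+\Bigl(\frac{\sigma^*W}{b-1}-R\Bigr)+\Bigl(e+2-2g-\frac w{b-1}\Bigr)f
$$
has the form \eqref{eq:integral}.
\end{proof}

\begin{proposition}\label{integral}
Let $X$ be a surface with Picard number $\rho$ that has an integral ruling.
\begin{itemize}
\item[\rm(a)] There are $n,k\ge0$ with $n+k=\rho-2$ such that $\Theta(X)\le\frac12\,9^k\,n!\,F_{k+1}^n$.
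\item[\rm(b)] If $\rho$ is sufficiently large and $\Theta(X)\ge L(\rho)$, then $X$ is a Fibonacci surface.
\end{itemize}
\end{proposition}

\begin{proof}
(a) After increasing $\tau$ we may assume that the support of $V=\sum a_DD$ contains no full fibre. In each singular fibre $\Gamma$ contract $(-1)$-curves as long as possible, subject to the condition that some component of coefficient zero survives. We call the resulting fibre the \emph{core} of $\Gamma$. It has exactly one component $E_\Gamma$ of coefficient zero. If the core is reducible, then $E_\Gamma$ is its only $(-1)$-curve, so the core comes from a chain of blow-ups ending with $E_\Gamma$.

Let $q$ be the number of reducible cores, $k$ the total length of their chains, and $\delta$ the total number of defects. Let $m_\Gamma$ be the multiplicity of $E_\Gamma$, and put $M=\prod m_\Gamma$. For $i,j\ge1$ we have
$$
F_{i+j+1}=F_{i+1}F_{j+1}+F_iF_j\ge\tfrac54F_{i+1}F_{j+1}.
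$$
So Lemma~\ref{mult} gives $M\le F_{k+1}$, and more precisely
\begin{equation}\label{eq:M}
M\le\gamma^{\delta+q-1}F_{k+1}\qquad\text{if }q\ge1 .
\end{equation}
The class $V+\tau f\equiv-K_X-B$ is an integral class in $f^\perp$. The sublattice spanned by $f$ and the components other than the $E_\Gamma$ has index $M$, so $M\tau$ is a positive integer.

Let $\G$ be the set of the $k$ core components of positive coefficient, and put $n=\rho-2-k$. Use the coordinates \eqref{eq:measure}, omitting the curves $E_\Gamma$. On the nef cone we have $t\ge0$, $0\le y_D\le s$ and
$$
-K_X\cdot x\ge t+\tau s+\sum_{D\in\G}a_Dy_D .
$$
Integrate the $n$ coordinates $y_D$ with $D\notin\G$ over $[0,s]$, and all other coordinates over $[0,\infty)$. This gives
\begin{equation}\label{eq:core}
\Theta(X)\le\frac{n!\,\tau^{-n-1}}{2M\prod_{\G}a_D}\le\frac{n!\,\tau^{-n}}{2\prod_{\G}a_D}.
\end{equation}

We apply Lemma~\ref{product} on the surface where all fibres have been replaced by their cores, to the push-forward of $B+V+\tau f$ with $f$ a general fibre. A maximal connected configuration of $(-2)$-curves in $\G$ is negative definite and has positive coefficients, so it meets another component of this divisor. That component belongs to $B$, or it lies in $\G$ and has self-intersection at most $-3$. So the hypothesis of the lemma holds, and $\prod_\G a_D\ge9^{-k}$. Since $\tau^{-1}\le M\le F_{k+1}$, this proves (a).

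(b) By (a) and Proposition~\ref{best}(b) we have $n,k\ge\rho/3$. In particular $q\ge1$, and
\begin{equation}\label{eq:large}
\Theta(X)\ge\Theta_{n,k}\ge n!\,F_{k+1}^n,\qquad\Theta(X)\ge\Theta_{n,k}>\tfrac14\,n!\,H_{n,k}.
\end{equation}

\emph{Step 1: the cores.} In a core with components $E_0,\dots,E_l$, consider a curve $E_j$ with $2\le j\le l-2$. If none of the steps $j,j+1,j+2$ is a defect, then $E_j^2\le-3$ and $E_j$ has exactly two neighbours in the core. If in addition $E_j$ does not meet $E_l$, it is regular. So $\G$ has at most $3\delta+5q$ irregular members. Lemma~\ref{product} and \eqref{eq:M}--\eqref{eq:large} give
$$
1\le c_0^{3\delta+5q}\,\gamma^{n(\delta+q-1)}\,(M\tau)^{-n}.
$$
For large $n$ this forces $\delta=0$, $q=1$ and $M\tau=1$. Thus exactly one fibre $\Gamma$ has a reducible core, this core is a Fibonacci fibre, and $\tau=1/F_{k+1}$.

\emph{Step 2: the singular fibres.} Represent $-K_X-B$ by an integral vertical divisor. It differs from $V+\tau\Gamma$ by a real combination of fibres whose coefficients add up to zero. Every fibre other than $\Gamma$ has a component of multiplicity one that does not occur in $V$, so its coefficient in this combination is an integer. Hence the coefficient of $\Gamma$ is an integer too, and
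$$
V+\tau\Gamma=\sum c_DD,\qquad c_D\in\Z_{\ge0},
$$
with $c_D\ge\mu_D/F_{k+1}>0$ for $D\subset\Gamma$.

Let $\Gamma$ have $k+1+r$ components, and let the other singular fibres have $r_1+1,r_2+1,\dots$ components, so that $\sum r_i=n-r$. As coordinates take $t$, all $y_D$ with $D\subset\Gamma$, and the $y_D$ in the other singular fibres, omitting one component of multiplicity one from each. On the nef cone the coordinates of the $i$-th such fibre lie in a simplex of volume $s^{r_i}/r_i!$. So \eqref{eq:h} gives
$$
\Theta(X)\le\frac{(n-r)!\;h_{n-r}\bigl((\mu_D/c_D)_{D\subset\Gamma}\bigr)}{2\prod_{D\subset\Gamma}c_D\,\prod_ir_i!}.
$$
The quotients $\mu_D/c_D$ are at most $F_1,\dots,F_{k+1}$ on the core, and at most $F_{k+1}$ on the other $r$ components. There are $\binom nr$ monomials of degree at most $n-r$ in $r$ variables, and $F_{k+1}^jH_{n-j,k}\le H_{n,k}$ for $0\le j\le n$. Hence the value of $h_{n-r}$ above is at most $\binom nrF_{k+1}^{-r}H_{n,k}$, and
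$$
\Theta(X)\le\frac{n!\,H_{n,k}}{2\,r!\,F_{k+1}^r\prod_{D\subset\Gamma}c_D\,\prod_ir_i!}.
$$
By \eqref{eq:large} we get $r=0$, all $r_i=1$, and $c_D=1$ for $D\subset\Gamma$. So $\Gamma$ is itself a Fibonacci fibre, and there are $n$ further singular fibres $Z_i+Z_i'$, each consisting of two $(-1)$-curves. If one of these curves had $c_D\ge1$, then integrating over its coordinate would give a factor at most $1$ in place of $s$. We would get $\Theta(X)\le\frac12(n-1)!\,H_{n-1,k}$, contradicting \eqref{eq:large}. Therefore
$$
-K_X\equiv B+E_0+\dots+E_k .
$$
By adjunction, $B$ has degree one on $E_0$, $E_1$ and all $Z_i$, $Z_i'$, and degree zero on $E_2,\dots,E_k$.

\emph{Step 3: the curve $B$.} Suppose that $B=C+C'$ is a sum of two sections. Then $0\le x\cdot C\le t$ on the nef cone. In the coordinates $t,y_j,z_i$ of Proposition~\ref{fibvol}, increasing $z_1$ by one means adding the class $\frac12f-Z_1$, which has degree $\pm\frac12$ on $C$. So, when the other coordinates are fixed, $z_1$ is confined to an interval of length $2t$. This gives $\Theta(X)\le(n-1)!\,H_{n-1,k}$, again contradicting \eqref{eq:large}.

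Thus $B$ is irreducible. Since $(K_X+B)\cdot B=-2$, it is smooth and rational, and the base of the ruling is $\P^1$. Contract $E_k,\dots,E_1$ and $Z_1,\dots,Z_n$. We reach a Hirzebruch surface $\F_e$ on which the image of $B$ is a smooth irreducible member of $|-K-f|$. Its degree on the minimal section is $1-e$, so $e\le1$. Interchanging $Z_1$ and $Z_1'$ changes the parity of $e$, so we may assume $e=0$. This exhibits $X$ as a Fibonacci surface.
\end{proof}

\section{Big anticanonical rational surfaces}\label{s:rational}

In Sections \ref{ss:explicit}--\ref{ss:gap}, $X$ is a rational surface with $-K_X$ big, and
$$
-K_X=P+N
$$
is the Zariski decomposition, so that $\vol(-K_X)=P^2$. We use the following facts from \cite[Section~2]{TVV}; see also \cite{Sa}. The effective cone of $X$ is finitely generated. Every nef divisor is semiample, so a non-zero nef $\Q$-divisor of square zero is a multiple of the fibre class of a ruling. The set $\Null(P)$ of curves orthogonal to $P$ is negative definite, and its connected reduced subcurves have arithmetic genus zero. It is therefore a forest of smooth rational curves with normal crossings.

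Let $\G$ be the set of all curves on $X$ of self-intersection at most $-2$, and put $k=|\G|$. A curve $G\in\G$ that is not a component of $N$ satisfies $0\le P\cdot G\le-K_X\cdot G\le0$. Hence $\G\subset\Null(P)$.

\subsection{An explicit bound}\label{ss:explicit}

We call $X$ \emph{Du Val free} if each connected component of the union of $\G$ contains a curve of self-intersection at most $-3$. For $-K_X$ nef, the next lemma is a weak form of the Weyl group formula of \cite{DJT}. Its proof uses the absence of local-to-global obstructions, in the manner of \cite{HP}.

\begin{lemma}\label{deform}
If $X$ is not Du Val free, then there is a Du Val free rational surface $X'$ with the same Picard number such that $-K_{X'}$ is big and $\Theta(X')>\Theta(X)$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a connected component of $\G$ consisting of $(-2)$-curves. Choose $G\in\Lambda$, and let $D$ be the sum of the curves in $\G\setminus\Lambda$. For a simple normal crossing divisor $D'$, the sheaf $\Omega^1_X(\log D')$ has no big invertible subsheaf, by the Bogomolov--Sommese theorem \cite[6.9]{EV}. As $-K_X$ is big, Serre duality gives $H^2(T_X(-\log D'))=0$. Taking $D'=D$, we see that the deformations of the pair $(X,D)$ are unobstructed \cite{Ka}. Taking $D'=D+G$, we see that
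$$
H^1(X,T_X(-\log D))\to H^1(G,\mathcal O_G(G))\cong\mathbb C
$$
is surjective. So there is a deformation $(X_t,D_t)$ over a disc in which $G$ does not lift to first order. The surfaces $X_t$ are rational, and we identify their Picard groups.

Let $t$ be very general. By semicontinuity every class effective on $X_t$ is effective on $X$, so $\Nef(X)\subset\Nef(X_t)$. The class of $G$ is not effective on $X_t$. Otherwise $h^0$ of this class would equal $1$ on all fibres near $X$, and $G$ would lift.

The finite Weyl group $W$ of $\Lambda$ fixes $K_X$, $P$, $N$ and the components of $D$, and the $W$-average of each curve of $\Lambda$ is zero. Every other component of $N$ is a $(-1)$-curve $E$. For $w\in W$ the class $wE$ has $\chi(wE)=1$ and $P\cdot(K_X-wE)<0$, so it is effective on $X_t$. Averaging $N$ over $W$ shows that $N$ is $\Q$-effective on $X_t$. Hence $-K_{X_t}$ is big, with the same positive part $P$.

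If the two nef cones were equal, the class of $G$ would span an extremal ray of the Mori cone of $X_t$. This ray would contain a negative curve of canonical degree zero, that is, a $(-2)$-curve in the class of $G$. This is impossible, so $\Theta(X_t)>\Theta(X)$. Passing from $X$ to $X_t$ lowers the finite number of effective classes of square $-2$ in $P^\perp$. So after finitely many repetitions we reach a Du Val free surface.
\end{proof}

\begin{lemma}\label{ball}
Let $X$ be Du Val free, put $n=\rho-k-1$, and let $\omega_n$ be the volume of the unit ball in $\R^n$. Then
$$
\Theta(X)\le9^k\,n!\,\omega_n\,(P^2)^{-(n+1)/2}.
$$
\end{lemma}

\begin{proof}
Let $a_G$ be the coefficient of $G\in\G$ in $N$. Lemma~\ref{product}, applied to the sum of $N$ and a general effective representative of $P$, gives $\prod a_G\ge9^{-k}$.

Decompose $N^1_\R(X)$ orthogonally into $\R P$, the span of $\G$, and a negative definite space $U$ of dimension $n$. As coordinates take $p=P\cdot x$, the numbers $y_G=x\cdot G$, and the component $u\in U$ of $x$. Let $du$ be the Euclidean measure on $U$, and let $d\ge1$ be the absolute value of the determinant of the intersection matrix of $\G$. Since $N^1(X)$ is unimodular, $dx=(d\,P^2)^{-1/2}\,dp\,dy\,du$.

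For nef $x$ we have $p\ge0$, $y_G\ge0$ and $-K_X\cdot x\ge p+\sum a_Gy_G$. Moreover $x^2\ge0$ implies $-u^2\le p^2/P^2$. Hence
\[
\Theta(X)\le\frac{\omega_n\,(P^2)^{-(n+1)/2}}{\prod a_G}\int_0^\infty p^n\exp(-p)\,dp .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro1}]
The equivalence of (i) and (ii) is part of \cite[Theorem~1]{BS}, so we have to show that (ii) implies (iii). If the surface is irrational, Propositions \ref{irrational} and \ref{integral}(a) bound the volume by
$$
\frac{9^k}{2\,(k+2)!}\,\phi^{(\rho-2)^2/4}
$$
for some $k\le\rho-2$. This is $1/4$ for $\rho=2$. The first factor is always less than $7$, which suffices for $\rho\ge3$.

Let $X$ be rational. By Lemma~\ref{deform} we may assume that it is Du Val free. Since $\omega_n<5.27$ and $9^k/(k+1)!<119$, Lemma~\ref{ball} gives
\begin{equation}\label{eq:630}
\Vol(\Nef(X))\le\frac{9^k\,\omega_n}{(k+1)!}\,(P^2)^{-(n+1)/2}\le630\,(P^2)^{-(n+1)/2}.
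\end{equation}
Note that $P^2\ge K_X^2=10-\rho$. For $\rho\le5$, the bound $\omega_n\le2^n$ shows that the middle term is at most $9^{\rho-1}/(2\,\rho!)<\phi^{\rho^2/2}$. For $\rho\ge6$ and $P^2\ge1$ we use $630<\phi^{18}$.

Suppose that $P^2<1$, so that $\rho\ge10$. Contract $(-1)$-curves orthogonal to $P$ as long as possible. On the resulting surface $X'$ the negative part of $-K_{X'}$ is $\sum a_jC_j$, with at most $k$ components and $e_j=-C_j^2\ge2$. We have
$$
P^2=K_{X'}^2+\sum a_j(e_j-2).
$$
By Cramer's rule and Hadamard's inequality the denominator of this number is at most $\prod e_j$. Hence $1/P^2\le\prod e_j$. The bound $a_j\ge1-2/e_j$ gives $\sum(e_j-2)^2/e_j<\rho-9$. Since $\log e_j\le\frac65+(e_j-2)^2/(4e_j)$, we obtain
$$
\frac{n+1}2\log\frac1{P^2}\le\frac{\rho-k}2\Bigl(\frac{6k}5+\frac{\rho-9}4\Bigr)\le\frac{(1.45\rho-2.25)^2}{9.6}.
$$
For $\rho\ge10$, inequality \eqref{eq:630} now yields $\log\Vol(\Nef(X))\le0.22\rho^2+0.2<\frac12\rho^2\log\phi$.
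\end{proof}

\subsection{Rulings of bounded degree}\label{ss:bounded}

For Theorem~\ref{intro2} we need a better lower bound for $P^2$, one that does not involve $\rho$.

\begin{proposition}\label{gap}
If $X$ has no integral ruling, then $P^2\gg\phi^{-2k}$.
\end{proposition}

The proof occupies this subsection and the next, and we may assume $\rho\ge2$. We say that a ruling has \emph{degree at most $d$} if there is an anticanonical $\R$-divisor whose support contains a full fibre and whose horizontal components $B_i$ satisfy $\sum B_i\cdot f\le d$.

We use the following theorem of Shokurov \cite{Sh}; see also \cite[Theorem~1.1]{Bir}. \emph{There is a positive integer $m_0$ such that $|-m_0K_Y|$ is non-empty for every normal projective surface $Y$ with log terminal singularities and $-K_Y$ ample.} It applies to the anticanonical model of $X$ when $\lfloor N\rfloor=0$ (compare \cite{HwP}). In the other case we use an analysis of twigs of the kind familiar from the theory of open surfaces \cite{Mi}.

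\begin{lemma}\label{bounded}
Put $d_0=\max(2m_0,6)$. Either $X$ has a ruling of degree at most $d_0$, or $P^2\gg\phi^{-2k}$.
\end{lemma}

\begin{proof}
Let $\Delta$ be an anticanonical $\R$-divisor. By a \emph{model} of $(X,\Delta)$ we mean a pair $(X_0,\Delta_0)$, where $\pi:X\to X_0$ is a birational morphism to a smooth surface that contracts only components of $\Delta$, and $\Delta_0=\pi_*\Delta$. We begin with three observations.
\begin{itemize}
\item[(1)] Some component of $\Delta_0$ has negative canonical degree. Indeed, the positive part $P_0$ of $\Delta_0$ satisfies $0\le P_0\le\Delta_0$ and $-K_{X_0}\cdot P_0>0$.
\item[(2)] If $\Supp\Delta_0$ contains a fibre of a ruling, then so does $\Supp\Delta$, and the horizontal components are the same.
\item[(3)] Let $A$ be a nef effective integral divisor supported on $\Delta_0$, of multiplicity at most $r$ at every point. Suppose that all components of $\Delta_0$ meeting $\Supp A$ have coefficients in $\frac1m\Z$. Then $P^2\ge A^2/(mrF_{k+3})^2$.
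\end{itemize}
To prove (3), note that an exceptional curve of $\pi$ is reached by a chain of at most $k+1$ blow-ups. The coefficients $\nu_i$ of the successive exceptional curves in $\pi^*A$ satisfy $\nu_i\le r+\nu_{i-1}+\nu_j$ for some $j\le i-2$, where $\nu_j=0$ for $j\le0$. Hence $\nu_i\le r(F_{i+2}-1)$. On the other hand $\Delta=\pi^*\Delta_0-(K_X-\pi^*K_{X_0})$, so each component of $\pi^*A$ has a positive coefficient in $\Delta$ that lies in $\frac1m\Z$. Thus $mrF_{k+3}\Delta\ge\pi^*A$, which gives (3).

\emph{Case 1: all coefficients of $N$ are less than one.} The morphism $\psi:X\to Y$ defined by $P$ is a log resolution of a normal surface with $-K_Y$ ample, and $K_X+N=\psi^*K_Y$. So $Y$ is log terminal. A member of $|-m_0K_Y|$ gives a member $m_0\Delta$ of $|-m_0K_X|$, by pulling back and adding $m_0N$. Take a model in which $\Delta_0$ contains no $(-1)$-curve. By (1) there is a component $A$ with $K_{X_0}\cdot A<0$, and then $A^2\ge0$. If $A^2=0$, it defines a ruling of degree at most $2m_0$. If $A^2>0$, the maximal multiplicity $r$ of $A$ satisfies $r(r-1)\le2p_a(A)\le A^2+1$, so $r^2\le4A^2$. Now (3) gives $P^2\ge(2m_0F_{k+3})^{-2}$.

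\emph{Case 2: some coefficient of $N$ is at least one.} As $P$ is big, some anticanonical $\R$-divisor has a coefficient greater than one. Fix a finite set of curves that contains its components and generates the effective cone. The anticanonical $\R$-divisors supported on this set form a compact polytope. Choose among them $\Delta=\sum a_CC$ maximizing $\sum\max(a_C-1,0)$. Call a component \emph{large} if $a_C>1$, and \emph{small} otherwise. The sum of the small components is not big. Otherwise we could replace a small multiple of it by a numerically equivalent effective divisor containing a large component, and increase the maximum.

If the small components are not negative definite, they therefore support a non-zero nef divisor of square zero, and they are all vertical for the corresponding ruling. Since $\Delta\cdot f=2$ and the horizontal components are large, this ruling has degree at most $1$. So assume that the small components are negative definite.

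Contract $(-1)$-curves in the support of $\Delta$, as long as there is one that forms a negative definite set together with the small components. On the resulting model $(X_0,\Delta_0)$ the small components are negative definite, and none of them is a $(-1)$-curve. By (1) there is a component $C$ with $K_{X_0}\cdot C<0$. It must be large, say with coefficient $1+u$. Moreover $C^2\ge-1$, and $C$ together with the small components is not negative definite.

We claim that each connected configuration of small components meeting $C$ is a \emph{twig}. By this we mean a chain $G_1,\dots,G_l$ of smooth rational curves with $G_j^2\le-2$, whose only intersection with the rest of $\Delta_0$ is $G_1\cdot C=1$. Indeed, by \eqref{eq:adj} a small component $G$ that meets another component is smooth and rational. So $G^2\le-2$, and
\begin{equation}\label{eq:twig}
(\Delta_0-a_GG)\cdot G\le2a_G .
\end{equation}
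Suppose that $G$ meets a component of larger coefficient. By \eqref{eq:twig} it meets that component once, and its other neighbours contribute less than $a_G$ to the left side. So they are small. By \eqref{eq:twig} applied to them, each has coefficient at least $a_G/2$. Hence there is at most one such neighbour, it meets $G$ once, and its coefficient is less than $a_G$. The claim follows by induction along the chain.

Let $\Sigma$ be the sum of $C$ and its twigs, and let $m_1,m_2,\ldots\ge2$ be the absolute values of the determinants of the twigs. Let $A$ be the $\Q$-divisor supported on $\Sigma$ that has coefficient one along $C$ and is orthogonal to the twigs. It is effective and $A\cdot C=A^2\ge0$, so it is nef. It is orthogonal to all small components. Hence, if $A^2=0$, it defines a ruling of degree at most $1$.

Assume $A^2>0$. The last curve of the $i$-th twig has coefficient $1/m_i$ in $A$, so
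$$
(K_{X_0}+C)\cdot A=(K_{X_0}+\Sigma)\cdot A=2p_a(C)-2+\sum\Bigl(1-\frac1{m_i}\Bigr).
$$
Let $\Delta'$ be the part of $\Delta_0$ supported on the large components other than $C$. The equation $(K_{X_0}+\Delta_0)\cdot A=0$ reads
$$
2p_a(C)+\sum\Bigl(1-\frac1{m_i}\Bigr)+\Delta'\cdot C=2-uA^2<2 .
$$
Thus $C$ is smooth and rational. If it meets a large component, then it meets only one, once, and it has at most one twig. Otherwise it has at most three twigs, and in the case of three $\sum1/m_i>1$. This leaves four possibilities.
\begin{itemize}
\item[(a)] $C^2=-1$, with three twigs of type $(2,2,m)$. The first two twigs are $(-2)$-curves $G,G'$, and $G+2C+G'$ is a fibre of a ruling of degree at most $2$.
\item[(b)] $C^2=-1$, with three twigs of type $(2,3,m)$, $m\le5$. Then $\Sigma$ is a connected component of $\Supp\Delta_0$. There are finitely many possibilities for its intersection matrix, which is non-degenerate and so determines the coefficients of $\Delta_0$ along $\Sigma$. Applying (3) to a multiple of $A$ gives $P^2\gg\phi^{-2k}$.
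\item[(c)] $C^2=-1$, and $C$ meets at most two other components. Then $\Sigma$ is a chain that is not negative definite, and each of its curves meets the other components of $\Delta_0$ at most twice. These properties persist when a $(-1)$-curve of $\Sigma$ is contracted. We contract until a curve of $\Sigma$ has non-negative self-intersection.
\item[(d)] $C^2\ge0$.
\end{itemize}
In (c) and (d) we obtain a model with a smooth rational component $A_0$ such that $A_0^2\ge0$ and the sum of the other components has degree at most $3$ on $A_0$. If $A_0^2=0$, we get a ruling of degree at most $3$.

Let $A_0^2>0$. Since $H^1(\mathcal O_{X_0})=0$, the system $|A_0|$ is base point free of dimension $A_0^2+1$. It maps $X_0$ birationally onto a surface of minimal degree, that is, the plane, the Veronese surface or a rational normal scroll (possibly a cone). As $\rho\ge2$, we get a birational morphism $\psi:X\to\F_e$ with
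$$
\pi^*A_0\sim r\,\psi^*(C_0+jf),\qquad r\in\{1,2\},\quad j\ge1,
$$
where $C_0$ is a minimal section. Every horizontal curve $G$ other than the strict transform of $C_0$ satisfies $G\cdot f\le G\cdot\pi^*A_0$, and the strict transform of $A_0$ has degree at most $2$ on $f$. Replace a small multiple of $\pi^*A_0$ in $\Delta$ by the same multiple of $r\psi^*(C_0+jf)$. The resulting anticanonical $\R$-divisor shows that this ruling has degree at most $3+2+1=6$.
\end{proof}

\subsection{A lower bound for the anticanonical volume}\label{ss:gap}

Given a ruling of bounded degree, the largest multiple of $f$ that we can subtract from $-K_X$ is governed by a linear program. We estimate the determinants that occur in it.

\begin{lemma}\label{forest}
Let $Q$ be a positive definite symmetric $r\times r$ matrix whose off-diagonal entries are $-1$ on the edges of a forest with $c$ trees, and $0$ elsewhere. Then
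$$
\log\det Q\le2r\log\phi+\frac{\tr Q-3r}{\sqrt5}+c .
$$
\end{lemma}

\begin{proof}
Choose a root in each tree, and perform Gaussian elimination from the leaves towards the roots. The pivots $x_j>0$ satisfy $\det Q=\prod x_j$ and $\tr Q=\sum x_j+\sum'1/x_j$, where $\sum'$ omits the roots. For $x>0$ we have
$$
\log x\le2\log\phi+\frac{x+x^{-1}-3}{\sqrt5},
\qquad
\log x\le2\log\phi+\frac{x-3}{\sqrt5}+1 ,
$$
as one checks at the critical points $x=\phi^2$ and $x=\sqrt5$ respectively. Apply the second inequality to the roots and the first to all other vertices.
\end{proof}

Fix a ruling, horizontal curves $B_1,\dots,B_l$ with $\sum B_i\cdot f\le d_0$, and a relatively minimal model $\sigma:X\to\F_e$. For a fibre component $D$ let $\nu_{D,i}$ be its coefficient in $\sigma^*\sigma_*B_i$. As in Lemma~\ref{mult}, $k_\Gamma$ is the number of curves of $\G$ in the fibre $\Gamma$. An infinitely near point over $\F_e$ is \emph{free} if it lies on at most one exceptional curve.

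\begin{lemma}\label{minors}
Let $J$ be a set of at most $d_0$ components of a singular fibre $\Gamma$. Let $\mathcal K$ be the smallest cluster of infinitely near points over $\F_e$ on whose blow-up all members of $J$ appear, and let $w$ be the number of its free points. Then every $|J|\times|J|$ minor of the matrix with rows $(\mu_D,\nu_{D,1},\dots,\nu_{D,l})$, $D\in J$, is $O(0.9^{\,w}\phi^{k_\Gamma})$.
\end{lemma}

\begin{proof}
The row of the strict transform of $\sigma(\Gamma)$ is $(1,0,\dots,0)$. Expanding along it if necessary, we may assume that $J$ consists of exceptional curves.

On the blow-up of $\mathcal K$, equip the span of the exceptional curves with the negative of the intersection form. The total transforms $\mathcal E_p$, $p\in\mathcal K$, form an orthonormal basis. The Gram matrix $Q$ of the irreducible exceptional curves has $\det Q=1$ and $\tr Q\le3|\mathcal K|-w$. Let $Q'$ be the principal submatrix belonging to the curves outside $J$. These curves have self-intersection at most $-2$, so there are at most $k_\Gamma$ of them. The cluster has at most $d_0$ maximal points. Hence the forest of $Q$ has at most $d_0$ trees, and each vertex has at most $d_0+2$ neighbours. So the forest of $Q'$ has $O(1)$ trees, and Lemma~\ref{forest} gives
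$$
\sqrt{\det Q'}\ll\phi^{k_\Gamma}\exp\Bigl(-\frac w{2\sqrt5}\Bigr)\le0.8^{\,w}\phi^{k_\Gamma}.
$$

Each column of our matrix lists the coefficients along $J$ of a vector $v=\sum m_p\mathcal E_p$. Here the $m_p\le d_0$ are the multiplicities of the strict transforms of $\sigma(\Gamma)$ or of some $\sigma(B_i)$. The smooth curve $\sigma(\Gamma)$ passes only through free points. The curve $\sigma(B_i)$ has at most $d_0$ branches along the fibre. The exceptional curves of the points on one branch have fibre multiplicity at most $B_i\cdot f\le d_0$. These multiplicities are non-decreasing along the branch, and they increase strictly at each point that is not free. So in all cases $|v|^2\ll1+w$.

The coefficients of $v$ along $J$ are its scalar products with the corresponding vectors of the basis dual to the exceptional curves. By Jacobi's identity these dual vectors have Gram determinant $\det Q'/\det Q=\det Q'$. By the Cauchy--Schwarz and Hadamard inequalities, a minor is therefore at most $\sqrt{\det Q'}$ times the product of the lengths of at most $d_0$ vectors $v$. This is $O\bigl((1+w)^{d_0/2}\,0.8^{\,w}\phi^{k_\Gamma}\bigr)$.
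\end{proof}

\begin{proof}[Proof of Proposition \ref{gap}]
By Lemma~\ref{bounded} we may assume that $X$ has a ruling of degree at most $d_0$. Let $B_1,\dots,B_l$ be the horizontal components of an anticanonical $\R$-divisor that shows this.

\emph{Step 1: the linear program.} Consider real numbers $b_1,\dots,b_l$ with $\sum b_i\,B_i\cdot f=2$, and a real number $g_\Gamma$ for each singular fibre $\Gamma$. For $D\subset\Gamma$ let $\lambda_D$ be the coefficient of $D$ in $K_X-\sigma^*K_{\F_e}$. Put
$$
a_D=\mu_Dg_\Gamma+\sum_i\nu_{D,i}b_i-\lambda_D,\qquad
\tau=\Bigl(-K_{\F_e}-\sum_ib_i\,\sigma_*B_i\Bigr)\cdot C_0-\sum_\Gamma g_\Gamma ,
$$
where $C_0$ is any section of $\F_e$. These are affine functions of $(b,g)$ with integer coefficients, and
$$
-K_X\equiv\sum b_iB_i+\sum a_DD+\tau f .
$$
The polyhedron defined by $b_i\ge0$ and $a_D\ge0$ contains no line, and $\tau$ is bounded above on it. So $\tau$ attains its maximum at a vertex. The maximum is positive, because our anticanonical $\R$-divisor contains a full fibre.

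The vertex is the unique solution of a square linear system. This system consists of $\sum b_i\,B_i\cdot f=2$, some of the equations $b_i=0$, and the equations $a_D=0$ for $D$ in a non-empty set $J_\Gamma$ of components of each $\Gamma$. Counting equations gives $\sum(|J_\Gamma|-1)\le l-1<d_0$. Let $\mathfrak d$ be the absolute value of the determinant. If $J_\Gamma=\{D\}$, the column of $g_\Gamma$ has the single non-zero entry $\mu_D$, which we factor out. What remains is a determinant of bounded size, and we expand it along the blocks of rows $J_\Gamma$. This gives
\begin{equation}\label{eq:det}
\mathfrak d\ll\prod_{J_\Gamma=\{D\}}\mu_D\ \prod_{|J_\Gamma|\ge2}\mathfrak m_\Gamma\ \ll\ \phi^k ,
\end{equation}
where $\mathfrak m_\Gamma$ is the largest absolute value of a minor as in Lemma~\ref{minors}. The second estimate follows from Lemmas \ref{mult}(b) and \ref{minors}, since the second product has fewer than $d_0$ factors.

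At the vertex, $\tau$ and the $b_i$ lie in $\frac1{\mathfrak d}\Z$. Suppose that $b_i>0$, and put $d=\max(1,-B_i^2)$. The class $A=(f+B_i/d)/\mathfrak d$ is nef, and $-K_X-A$ is effective. Hence
\begin{equation}\label{eq:A}
P^2\ge A^2\ge\frac1{d\,\mathfrak d^2}.
\end{equation}
If $0<b_i\le2/3$ for some $i$, then $d\le6$ by \eqref{eq:adj}, and we are done. Otherwise the curves with $b_i>0$ have total degree at most two on $f$. Since the ruling is not integral, this leaves only
$$
\sum b_iB_i=(1+u)C+(1-u)C',\qquad0<u<\tfrac13,
$$
with distinct sections $C$ and $C'$. Put $d=-C'^2$. We may assume $d>6$, and by \eqref{eq:A} it suffices to find a maximizing vertex of this form with $\mathfrak d\ll0.9^{\,d}\phi^k$.

\emph{Step 2: two sections.} We set up the program again with $B_1=C$ and $B_2=C'$ only, taking for $\sigma$ the contraction of all fibre components disjoint from $C'$. Then $\nu_{D,2}=0$, and we write $\nu_D=\nu_{D,1}$. For given $u\in[-1,1]$ the best choice of $g_\Gamma$ is
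$$
g_\Gamma(u)=\max_{D\subset\Gamma}\frac{\lambda_D-(1+u)\nu_D}{\mu_D}.
$$
The resulting function $\tau(u)$ is concave and piecewise linear. It attains a positive maximum in $(0,\frac13)$, and $\tau(0)\le0$ because the ruling is not integral. So its least maximum point $u^*$ lies in $(0,\frac13)$.

For each $\Gamma$ choose a component $D_\Gamma$ that computes $g_\Gamma(u)$ just to the left of $u^*$. Since $\tau$ changes slope at $u^*$, so does some $g_{\Gamma_0}$. Choose a component $D'\subset\Gamma_0$ that computes it just to the right of $u^*$. Then the sets $J_{\Gamma_0}=\{D_{\Gamma_0},D'\}$ and $J_\Gamma=\{D_\Gamma\}$ for $\Gamma\ne\Gamma_0$ determine a maximizing vertex.

Let $w_\Gamma$ be the number of points, in the chain of blow-ups leading to $D_\Gamma$, that lie on the strict transforms of $\sigma(C)$. They are the first $w_\Gamma$ points of the chain, and each lies on only one fibre component, since $C$ is a section. The total transform of each exceptional curve is at most $\Gamma$, so $\nu_{D_\Gamma}\le w_\Gamma\,\mu_{D_\Gamma}$. Compute the slope of $\tau$ to the left of $u^*$, using $C_0=\sigma(C')$. It is positive, and so
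$$
0<-d-\sigma(C)\cdot\sigma(C')+\sum_\Gamma\frac{\nu_{D_\Gamma}}{\mu_{D_\Gamma}}\le-d+\sum_\Gamma w_\Gamma .
$$

We claim that $\mu_{D_\Gamma}\le0.9^{\,w_\Gamma}\phi^{k_\Gamma}$ for every $\Gamma$. Suppose first that $k_\Gamma=0$. Then $\Gamma=E_0+E_1$, where $E_1$ is exceptional. If $\sigma(C)$ passes through $\sigma(E_1)$, then $a_{E_1}=a_{E_0}+u$, and so $D_\Gamma=E_0$. Thus $w_\Gamma=0$ in any case, and the claim holds. For $k_\Gamma\ge1$ we use that $F_{j+1}\le0.77\,\phi^j$ for $j\ge1$. If $w_\Gamma\le2$, the claim follows from Lemma~\ref{mult}(b). If $w_\Gamma>2$, note that the chain has length at most $k_\Gamma+1$ and that its first $w_\Gamma$ exceptional curves have multiplicity one. Hence
$$
\mu_{D_\Gamma}\le F_{k_\Gamma-w_\Gamma+3}\le0.77\,\phi^{k_\Gamma-w_\Gamma+2}\le0.9^{\,w_\Gamma}\phi^{k_\Gamma}.
$$

Finally, the cluster of $J_{\Gamma_0}$ has at least $w_{\Gamma_0}$ free points. So Lemma~\ref{minors} and the first estimate in \eqref{eq:det} give $\mathfrak d\ll0.9^{\,\sum w_\Gamma}\phi^k\le0.9^{\,d}\phi^k$, as required.
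\end{proof}

\subsection{The maximal volume}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{intro2}]
Let $\rho$ be large, and let $X$ be a surface with Picard number $\rho$ and $L(\rho)\le\Theta(X)<\infty$. Then $-K_X$ is big. We show that $X$ is a Fibonacci surface. If $X$ has an integral ruling, this is Proposition~\ref{integral}(b). By Proposition~\ref{irrational} we may therefore assume that $X$ is rational.

Suppose that $X$ is Du Val free and has no integral ruling. With $n=\rho-k-1$, Lemma~\ref{ball} and Proposition~\ref{gap} give
$$
\Theta(X)\le\exp(O(\rho))\,\omega_n\,n!\,\phi^{nk}.
$$
By Proposition~\ref{best}(b) we have $n,k\ge\rho/3$. On the other hand, Proposition~\ref{best}(a) gives
$$
L(\rho)\ge\Theta_{n,k-1}\ge n!\,F_k^n\ge n!\,\phi^{n(k-2)}.
$$
It follows that $\omega_n\ge\exp(-O(\rho))$. This is false for large $\rho$, because $\log\omega_n=-\frac n2\log n+O(n)$. So if $X$ is Du Val free, it is a Fibonacci surface and $\Theta(X)=L(\rho)$. If $X$ were not Du Val free, Lemma~\ref{deform} would give a Du Val free surface with $\Theta>L(\rho)$, which we have just excluded.

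Thus $\mathcal V(\rho)=L(\rho)/\rho!$. The extremal type and the asymptotic formula are given by Proposition~\ref{best}. The formula for $\log\mathcal V(\rho)$ follows from Stirling's formula and $n(\rho)=\rho/2+O(\log\rho)$.
\end{proof}

The same number bounds all Zariski chambers of finite volume, even on surfaces whose anticanonical class is not big.

\begin{corollary}\label{chambers}
Let $\rho$ be sufficiently large, and let $\Sigma$ be a Zariski chamber of finite volume on a surface $X$ with Picard number $\rho$. Then $\Vol(\Sigma)\le\mathcal V(\rho)$. Equality holds if and only if $X$ is a Fibonacci surface of type $(n(\rho),\rho-2-n(\rho))$ and $\Sigma$ is its nef chamber.
\end{corollary}

\begin{proof}
Let $S$ be the set of curves supporting the negative parts of the classes in $\Sigma$. The closure of $\Sigma$ is a convex cone with non-empty interior that contains these curves \cite{BKS}. Its volume is finite, so $-K_X$ is positive on its non-zero elements. Hence $S$ consists of $(-1)$-curves, and they are disjoint because $S$ is negative definite. Let $Y$ be the surface obtained by contracting them. By \cite[Theorem~2]{BS} we have
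$$
\rho!\,\Vol(\Sigma)=(\rho-|S|)!\,\Vol(\Nef(Y))=\Theta(Y).
$$
Proposition~\ref{fibvol} shows that $\Theta_{n+1,k}>\Theta_{n,k}$ for large $n$. So $L(\rho)$ is eventually strictly increasing, and it tends to infinity. If $S$ is non-empty, we conclude that $\Theta(Y)<L(\rho)$, using Theorem~\ref{intro2} when the Picard number of $Y$ is large and Theorem~\ref{intro1} otherwise. If $S$ is empty, the assertion is Theorem~\ref{intro2}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BKS}
Th.~Bauer, A.~K\"uronya, T.~Szemberg: Zariski chambers, volumes, and stable base loci. J. Reine Angew. Math. 576 (2004), 209--233.

\bibitem{BS}
Th.~Bauer, D.~Schmitz: Volumes of Zariski chambers. arXiv:1205.3817.

\bibitem{Bie}
P.~Bie: Sharp quadratic bounds for anticanonical volumes of weak Fano surfaces. arXiv:2609.06845.

\bibitem{Bir}
C.~Birkar: Anti-pluricanonical systems on Fano varieties. Ann. of Math. 190 (2019), 345--463.

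\bibitem{D}
U.~Derenthal: On a constant arising in Manin's conjecture for del Pezzo surfaces. Math. Res. Lett. 14 (2007), 481--489.

\bibitem{DEJ}
U.~Derenthal, A.-S.~Elsenhans, J.~Jahnel: On the factor alpha in Peyre's constant. Math. Comp. 83 (2014), 965--977.

\bibitem{DJT}
U.~Derenthal, M.~Joyce, Z.~Teitler: The nef cone volume of generalized del Pezzo surfaces. Algebra Number Theory 2 (2008), 157--182.

\bibitem{EV}
H.~Esnault, E.~Viehweg: Lectures on vanishing theorems. DMV Seminar 20, Birkh\"auser, 1992.

\bibitem{HP}
P.~Hacking, Yu.~Prokhorov: Smoothable del Pezzo surfaces with quotient singularities. Compos. Math. 146 (2010), 169--192.

\bibitem{Ha}
R.~Hartshorne: Algebraic geometry. Springer, 1977.

\bibitem{HwP}
D.~Hwang, J.~Park: Characterization of log del Pezzo pairs via anticanonical models. arXiv:1303.2973.

\bibitem{Ka}
Y.~Kawamata: On deformations of compactifiable complex manifolds. Math. Ann. 235 (1978), 247--265.

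\bibitem{Lo}
E.~Looijenga: Rational surfaces with an anticanonical cycle. Ann. of Math. 114 (1981), 267--322.

\bibitem{Mi}
M.~Miyanishi: Open algebraic surfaces. CRM Monograph Series 12, Amer. Math. Soc., 2001.

\bibitem{OO}
R.~Ohta, S.~Okawa: On ruled surfaces with big anti-canonical divisor and numerically trivial divisors on weak log Fano surfaces. arXiv:1803.03819.

\bibitem{Pe}
E.~Peyre: Hauteurs et mesures de Tamagawa sur les vari\'et\'es de Fano. Duke Math. J. 79 (1995), 101--218.

\bibitem{Sa}
F.~Sakai: Anticanonical models of rational surfaces. Math. Ann. 269 (1984), 389--410.

\bibitem{Sh}
V.~V.~Shokurov: Complements on surfaces. J. Math. Sci. 102 (2000), 3876--3932.

\bibitem{TVV}
D.~Testa, A.~V\'arilly-Alvarado, M.~Velasco: Big rational surfaces. Math. Ann. 351 (2011), 95--107; arXiv:0901.1094.

\end{thebibliography}

\end{document}
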